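# Undetected Errors at Finite Blocklength: A Tight Random-Coding Bound and Its Optimality on the Binary-Input AWGN Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the trade-off between the total error probability (TEP) and the undetected error probability (UEP) at finite blocklength. Sauter *et al.* gave two achievability bounds for this problem, based on an outer detection code and on a threshold test. We give one bound, valid for every channel and decoding metric, that is at least as strong as both. With the matched metric, it also implies Forney's bound, and no decoder for the same ensemble improves on it by more than a factor $e/(e-1)$ in both probabilities. Time sharing between codebooks can be removed at a vanishing cost. On the binary-input AWGN channel, the bound is optimal among *all* codes to within $o(1)$ bits, when the TEP is fixed and the UEP is a smaller constant or decays no faster than $\exp(-n^{1/2-c_0})$, $c_0>0$. This determines the maximum code size up to and including the constant term.

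## I. Introduction

In short-packet control links, a wrong message passed to the application is usually more harmful than a declared decoding failure. A code for such a link must meet two targets. The TEP counts all failures, whereas the UEP counts only the wrong messages that the decoder accepts.

For a given codebook, the best decoder was found by Forney [2]; see also Chow [3]. Its random-coding exponents were derived in [2], [4], and simpler decoders were analyzed in [5]. Exponents, however, say little about short blocks.

Non-asymptotic bounds in the style of the random coding union (RCU) bound [6] were given by Haim, Kochman, and Erez [7]. Sauter *et al.* [1] obtained one bound from an outer detection code and another by thresholding the generalized information density. In their experiments, neither is always the better one. More recently, Elkayam and Feder [8] analyzed a rule that applies a threshold and a margin to dithered pairwise error probabilities. The decoders in [1], [8] are suboptimal, which leaves open how much can still be gained.

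For fixed TEP, Tan and Moulin [9] found the second-order coding rate. Hayashi and Tan [10] allowed the UEP to vanish and proved a converse for the random-coding ensemble. For ordinary decoding, Moulin [11] bounded the constant term of the maximum code size to within a few nats.

*Contributions:* We strengthen [1, Thms. 1 and 2] as follows.

- We express the best trade-off of the i.i.d. ensemble exactly and bound it using two tail probabilities (Theorem 1). The bound implies both bounds of [1], the bound of [8, Thm. 22], and Forney's bound. It is ensemble-tight within a factor $e/(e-1)$ on every channel (Theorem 2).
- One deterministic codebook nearly achieves the whole trade-off (Theorem 3).
- On the binary-input AWGN (biAWGN) channel, we prove a converse for arbitrary codes that matches our bound to within $o(1)$ bits (Theorem 4). For fixed targets and uniform inputs, both bounds of [1] miss this limit by a nonvanishing amount (Corollary 1).

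Section II describes the model. Section III contains the non-asymptotic bounds, Section IV treats the biAWGN channel, and Section V concludes. The proofs are in the appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural, $x^+=\max\{x,0\}$, and $x\wedge y=\min\{x,y\}$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $Q=1-\Phi$. We write $\operatorname{Ein}(x)=\int_0^x(1-e^{-w})\,dw/w$.

### B. System Model

The channel has an arbitrary transition mass function or density $P(\mathbf y|\mathbf x)$. There are $M\ge2$ equiprobable messages, and $N=M-1$. We follow [1, Def. 1], except that $M$ need not be a power of two.

**Definition 1.** An $(n,M,\epsilon_T,\epsilon_U)$-code time-shares between at most two deterministic encoder–decoder pairs of blocklength $n$. The decoder outputs a message or an erasure. The probability that it does not output the transmitted message is at most $\epsilon_T$. The probability that it outputs a different message is at most $\epsilon_U$.

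In the *ensemble*, the codewords are drawn independently from a distribution $P_{\mathbf x}$. We denote the transmitted codeword by $\mathbf x$, the output by $\mathbf y$, and an independent codeword by $\bar{\mathbf x}$. Let $L(\mathbf x,\mathbf y)=P(\mathbf y|\mathbf x)/\mathbb E_{\bar{\mathbf x}}[P(\mathbf y|\bar{\mathbf x})]$.

## III. Non-asymptotic Bounds on TEP and UEP

### A. Optimum Erasure Decoder

We work with the weighted sum $\mathrm{TEP}+t\,\mathrm{UEP}$, $t\ge0$. The following is a form of the rule of [2], [3].

**Lemma 1.** Suppose that an observation has density $p_m$ under message $m$, and let $*$ be a candidate message computed from it. Consider randomized decoders that output $*$ or erase. The minimum of $\mathrm{TEP}+t\,\mathrm{UEP}$ is
$$1-\frac1M\int\Big(p_*-t\sum_{m\ne *}p_m\Big)^+ .\tag{1}$$
One of these decoders meets $(\epsilon_T,\epsilon_U)$ if and only if $\epsilon_T+t\epsilon_U$ is at least (1) for all $t\ge0$. If $*$ is the maximum-likelihood (ML) message, then (1) is the minimum over all decoders.

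*Proof:* See Appendix A.

For a codebook $\mathcal C$, we denote by $J_{\mathcal C}(t)$ the value of (1) with the ML candidate.

### B. Achievability Bound via Rank Thresholding

Fix a decoding metric $q(\mathbf x,\mathbf y)$. The *matched* metric is $P(\mathbf y|\mathbf x)$. As in [8], attach to each codeword an independent dither $\xi$, uniform on $[0,1]$, and define its *rank*
$$v=\mathbb P_{\bar{\mathbf x}}[q(\bar{\mathbf x},\mathbf y)<q(\mathbf x,\mathbf y)]+\xi\,\mathbb P_{\bar{\mathbf x}}[q(\bar{\mathbf x},\mathbf y)=q(\mathbf x,\mathbf y)].$$
Given $\mathbf y$, the ranks $v_2,\dots,v_M$ of the wrong codewords are independent and uniform. Let $G_{\mathbf y}$ and $\lambda_{\mathbf y}$ be the conditional distribution function and density of the rank $v$ of the transmitted codeword. For the matched metric, $\lambda_{\mathbf y}$ is nondecreasing and $\lambda_{\mathbf y}(v)=L(\mathbf x,\mathbf y)$.

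Set $Z_m=1$ if $v_m>v$, and $Z_m=\min\{1,t\lambda_{\mathbf y}(v_m)/\lambda_{\mathbf y}(v)\}$ otherwise. Define
$$J(t)=\mathbb E\Big[\min\Big\{1,\sum_{m=2}^MZ_m\Big\}\Big],\tag{2}$$
$$B(t)=1-\mathbb E\Big[\max_{0\le w\le v}\Big\{w^N-tNw^{N-1}\frac{G_{\mathbf y}(w)}{\lambda_{\mathbf y}(v)}\Big\}\Big].\tag{3}$$

**Theorem 1.** For every channel, input distribution, and metric, an $(n,M,\epsilon_T,\epsilon_U)$-code exists whenever $\epsilon_T+t\epsilon_U\ge J(t)$ for all $t\ge0$. Its decoder outputs a codeword of largest metric or erases. Moreover, $J\le B$, so it suffices that
$$\epsilon_T\ge\sup_{t\ge0}\{B(t)-t\epsilon_U\}.\tag{4}$$

*Proof:* See Appendix A.

*Remark 1.* For the matched metric, $1-w$ in (3) is a pairwise error probability, and $G_{\mathbf y}(w)$ is a conditional tail of the information density. On a memoryless channel with i.i.d. inputs, both are tails of sums of independent random variables.

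### C. Comparison with Earlier Bounds and Ensemble Tightness

Let $p=\mathbb P[P(\mathbf y|\bar{\mathbf x})\ge P(\mathbf y|\mathbf x)\mid\mathbf x,\mathbf y]$. The outer-code bound [1, Thm. 1] is, for $\Delta\in\mathbb N_0$,
$$\epsilon_T=\mathbb E[\min\{1,(2^\Delta M-1)p\}],\qquad\epsilon_U=2^{-\Delta}\epsilon_T.\tag{5}$$
Let $\imath_s(\mathbf x,\mathbf y)=\log\big(P(\mathbf y|\mathbf x)^s/\mathbb E_{\bar{\mathbf x}}[P(\mathbf y|\bar{\mathbf x})^s]\big)$. The threshold bound [1, Thm. 2] is, for $s>0$ and $T_0\in\mathbb R$,
$$\begin{aligned}\epsilon_T&=\mathbb E[\min\{1,Np\}\mathbb 1(\imath_s(\mathbf x,\mathbf y)\ge T_0)]+\mathbb P[\imath_s(\mathbf x,\mathbf y)<T_0],\\ \epsilon_U&=\mathbb E\big[\min\big\{1,N\,\mathbb P[\imath_s(\bar{\mathbf x},\mathbf y)\ge\max\{\imath_s(\mathbf x,\mathbf y),T_0\}\mid\mathbf x,\mathbf y]\big\}\big].\end{aligned}\tag{6}$$
We also introduce a simpler, RCU-type expression,
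$$R(t)=\mathbb E\big[\min\{1,N\,\mathbb E[Z_2\mid\mathbf y,v]\}\big].$$

**Theorem 2.** Fix the channel, $M$, and $P_{\mathbf x}$.

1. For all values of their parameters, the pairs (5) and (6) satisfy (4). So does the ensemble-average pair of the decoder in [8, Thm. 22]. The same holds for their mismatched versions, with the corresponding metric in (3).
2. For the matched metric, $J(t)$ is the minimum ensemble average of $\mathrm{TEP}+t\,\mathrm{UEP}$ over all decoders, and
$$(1-e^{-1})R(t)\le J(t)\le B(t)\le R(t).\tag{7}$$
Hence, if any decoder has ensemble averages $(\epsilon_T,\epsilon_U)$, then $\frac e{e-1}(\epsilon_T,\epsilon_U)$ satisfies (4).
3. For the matched metric, Forney's random-coding pair [2] satisfies (4), even with $R$ in place of $B$.

*Proof:* See Appendix A.

*Remark 2.* The gain over [1] can be unbounded. On the binary erasure channel with uniform inputs, take $w=1-p$, so that $G_{\mathbf y}(w)=0$. Then (4) holds with $\epsilon_U=0$ and $\epsilon_T$ equal to the RCU bound. In (5) and (6), $\epsilon_U>0$ whenever $\epsilon_T<1$.

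### D. Achievability without Time Sharing

**Theorem 3.** Consider the matched metric, and let $\delta,\epsilon\in(0,1)$ satisfy $M\epsilon\delta^3>4\log(e/\epsilon)$. There is a single codebook with the following property. Whenever $\epsilon\le\epsilon_U\le\epsilon_T$ and $\epsilon_T+t\epsilon_U\ge J(t)$ for all $t\ge0$, a decoder using only local randomness meets $(1+\delta)^2(\epsilon_T,\epsilon_U)$.

*Proof:* See Appendix B.

For example, $M=2^{64}$ and $\epsilon=10^{-5}$ allow $\delta=10^{-4}$.

## IV. Results for the Binary-Input AWGN Channel

We now compare (4) with the best code. The inputs are $x_i\in\{\pm1\}$ and the noise variance is $1/\gamma$. We use the scaled output $\boldsymbol\ell=\gamma\mathbf y\sim\mathcal N(\gamma\mathbf x,\gamma I)$, uniform inputs, and the matched metric. Then
$$L(\mathbf x,\boldsymbol\ell)=\prod_{i=1}^n(1+x_i\tanh\ell_i),\qquad\imath=\log L.$$
Let $C$, $V$, and $\kappa_3$ be the mean, variance, and third central moment of $\log(1+x_1\tanh\ell_1)$. Let $V_1=\mathbb E[\ell_1^2\operatorname{sech}^2\ell_1]$, which is its mean conditional variance given $\ell_1$.

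Fix $\epsilon_T\in(0,1)$, set $z_T=\Phi^{-1}(\epsilon_T)$, and let
$$\zeta\sim\mathcal N\big(z_T\sqrt{V/V_1},\ V/V_1-1\big),\qquad\alpha=\varphi(\zeta)/\sqrt{V_1},\qquad F=\Phi(\zeta).$$
Then $\mathbb E[F]=\epsilon_T$ and $\bar\alpha:=\mathbb E[\alpha]=\varphi(z_T)/\sqrt V$. For $\theta>0$, define
$$U(\theta)=\mathbb E\big[F(1-e^{-\alpha/(\theta F)})\big],\qquad A(\theta)=\frac1{\bar\alpha}\mathbb E\Big[\alpha\log F+\alpha\operatorname{Ein}\Big(\frac\alpha{\theta F}\Big)\Big].$$
The function $U$ decreases strictly and continuously from $\epsilon_T$ to $0$. Let $M^\star$ be the largest $M$ for which an $(n,M,\epsilon_T,\epsilon_U)$-code exists.

**Theorem 4.** Fix $c_0\in(0,1/2)$ and $0<\epsilon'<\epsilon_T<1$. Uniformly over $\exp(-n^{1/2-c_0})\le\epsilon_U\le\epsilon'$,
$$\log M^\star=nC+\sqrt{nV}z_T+\frac12\log n+\frac{\kappa_3(z_T^2-1)}{6V}-\log\theta-A(\theta)+o(1),\tag{8}$$
where $\theta$ solves $U(\theta)=\epsilon_U$. The bound (4) achieves (8). The expansion is unchanged if unlimited common randomness is allowed, or if only a single codebook with a locally randomized decoder is allowed.

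*Proof:* See Appendices C and D.

**Corollary 1.** Fix $0<\epsilon_U<\epsilon_T<1$ and use uniform inputs. There is $c_1>0$ such that, for large $n$, no choice of parameters in (5) or (6) meets the targets with $\log M\ge\log M^\star-c_1$.

*Proof:* See Appendix C.

*Remark 3.* If $\epsilon_U\to0$, then $\theta\epsilon_U\to\bar\alpha$, and
$$\log\theta+A(\theta)=\log(\bar\alpha/\epsilon_U)+\mathbb E[\alpha\log F]/\bar\alpha+o(1).$$

*Remark 4.* By (1), a code could beat the ensemble by making the sum of the competing likelihoods small exactly where the largest likelihood is high. The converse excludes this by showing that the sum essentially dominates a smoothed version of the local density of likely codewords.

## V. Conclusions

The bound (4) unifies and strengthens the outer-code and threshold bounds of [1]. On every channel, it is within a universal factor of the best trade-off of the ensemble. On the biAWGN channel, no code improves on it by more than $o(1)$ bits in the range of Theorem 4. The converse is asymptotic, and we have not evaluated the gain numerically at short blocklengths. Extending (8) to other channels and to faster-decaying UEP is left open.

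## Appendix A: Proofs of Lemma 1 and Theorems 1 and 2

*Lemma 1.* Deciding for $m$ contributes $(p_m-t\sum_{m'\ne m}p_{m'})/M$ to the integrand of $1-\mathrm{TEP}-t\,\mathrm{UEP}$, and erasing contributes zero. This proves (1) and the last claim.

The pairs attained by acceptance probabilities with values in $[0,1]$ form a convex set, which is compact by weak-$*$ compactness. If no such pair meets the targets, a linear functional with nonnegative coefficients strictly separates the targets from this set. By compactness, we may perturb its TEP coefficient to be positive. This gives a $t$ for which $\epsilon_T+t\epsilon_U$ is smaller than (1). The other direction is immediate. ∎

*Theorem 1.* Under message $m$, the observation $(\mathbf y,v_1,\dots,v_M)$ has density $\lambda_{\mathbf y}(v_m)$ with respect to the output law times Lebesgue measure. Apply Lemma 1 with the top-ranked candidate. By symmetry, one minus (1) equals
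$$\mathbb E\Big[\mathbb 1\big(\max_{m\ge2}v_m<v\big)\Big(1-t\sum_{m\ge2}\frac{\lambda_{\mathbf y}(v_m)}{\lambda_{\mathbf y}(v)}\Big)^+\Big]=\mathbb E\Big[\Big(1-\sum_{m\ge2}Z_m\Big)^+\Big]=1-J(t).\tag{9}$$
So some decoder meets the targets on average over the codebook, the dithers, and its own coin.

This average lies in the convex hull of the pairs of deterministic codes. By Carathéodory's theorem, it lies in a triangle spanned by three of them. Moving in the direction $(-1,-1)$ until an edge is reached gives a mixture of two codes that meets the targets.

Finally, restrict the first expectation in (9) to the event $\max_{m\ge2}v_m\le w$, where $w\le v$, and drop the positive part. Given $(\mathbf y,v)$, the result is the expression in braces in (3). Hence $J\le B$. ∎

*Theorem 2, part 1.* Consider a decoder that accepts the top-ranked codeword, of rank $v$, if and only if all other ranks are at most $w$. Here $w\le v$ may depend on $\mathbf y$, $v$, and independent randomness. The preceding computation shows that its ensemble averages satisfy $\mathrm{TEP}+t\,\mathrm{UEP}\ge B(t)$ for all $t$. Any upper bounds on these averages therefore satisfy (4).

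All three schemes have this form, for any metric.

- For (5), $w=v$ if $v$ exceeds the ranks of the $(2^\Delta-1)M$ unused inner codewords, and $w=0$ otherwise. The unused codewords are the independent randomness.
- For (6), $w=v$ if the threshold is passed, and $w=0$ otherwise.
- In [8], both the threshold and the margin are imposed on the scores $-\log(1-v_m)$.

*Part 2.* For the matched metric, (9) gives $J(t)=\mathbb E[J_{\mathcal C}(t)]$, so optimality follows from Lemma 1. Let $z=\mathbb E[Z_2\mid\mathbf y,v]$. Since $(1-\sum Z_m)^+\le\prod(1-Z_m)$,
$$J(t)\ge\mathbb E[1-(1-z)^N]\ge\mathbb E[1-e^{-Nz}]\ge(1-e^{-1})R(t).$$
Next, let $w$ be the supremum of the $w'\le v$ with $t\lambda_{\mathbf y}(w')<\lambda_{\mathbf y}(v)$, and $w=0$ if there are none. By monotonicity, $z=1-w+tG_{\mathbf y}(w)/\lambda_{\mathbf y}(v)$. Since $w^N\ge1-N(1-w)$, the expression in braces in (3) is at least $1-Nz$ at this $w$. It equals zero at $w=0$. Hence $B\le R$.

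*Part 3.* Forney's pair is $(t_0^se_0,\ t_0^{s-1}e_0)$, where $t_0\ge1$ is his threshold, $0\le s\le\rho\le1$, and
$$e_0=M^\rho\,\mathbb E\Big[\Big(\mathbb E\big[(P(\mathbf y|\bar{\mathbf x})/P(\mathbf y|\mathbf x))^{s/\rho}\mid\mathbf x,\mathbf y\big]\Big)^\rho\Big].$$
The case $\rho=0$ is trivial. For $t\ge1$, we have $Z_2=\min\{1,tP(\mathbf y|\bar{\mathbf x})/P(\mathbf y|\mathbf x)\}$. Using $\min\{1,x\}\le x^{s/\rho}$ and then $\min\{1,x\}\le x^\rho$ gives $R(t)\le t^se_0$. Since $R$ is nondecreasing, for all $t\ge0$,
$$R(t)\le\max\{t,t_0\}^se_0\le(1+t/t_0)\,t_0^se_0.\qquad∎$$

## Appendix B: Proof of Theorem 3

For $\beta\in(0,1]$, let $k_{\mathcal C}(\beta)=\beta J_{\mathcal C}(1/\beta-1)$. With $p_*$ the largest likelihood and $\Sigma$ the sum of the others,
$$Mk_{\mathcal C}(\beta)=\int\min\{\beta(p_*+\Sigma),\Sigma\}.$$
Let $\Delta_m$ be the decrease of this integral when codeword $m$ is removed. The integrand decreases by at most $p_m$, so $0\le\Delta_m\le1$.

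The integrand is concave in $\Sigma$ and vanishes at $\Sigma=0$. Hence the decreases caused by the non-maximal codewords sum to at most its value. The decrease caused by the maximal codeword is also at most its value. Thus $\sum_m\Delta_m^2\le2Mk_{\mathcal C}$.

The Efron–Stein inequality [13, Ch. 3] gives $\operatorname{Var}(Mk_{\mathcal C})\le\mathbb E\sum_m\Delta_m^2\le2M\,\mathbb E[k_{\mathcal C}]$. By Chebyshev's inequality,
$$k_{\mathcal C}(\beta)\le(1+\delta)\max\{\mathbb E[k_{\mathcal C}(\beta)],\epsilon\}\tag{10}$$
fails with probability at most $2/(\delta^2M\epsilon)$. There are at most $2\delta^{-1}\log(e/\epsilon)$ grid points $(1+\delta)^{-j}$ in $[\epsilon,1]$. So some codebook satisfies (10) at all of them.

Let $l(\beta)=\beta\epsilon_T+(1-\beta)\epsilon_U$. By assumption, $l\ge\max\{\mathbb E[k_{\mathcal C}],\epsilon\}$. Since $k_{\mathcal C}$ is nondecreasing, rounding $\beta\ge\epsilon$ up to the grid gives $k_{\mathcal C}(\beta)\le(1+\delta)^2l(\beta)$. For $\beta<\epsilon$, we have $k_{\mathcal C}(\beta)\le\beta\le l(\beta)$. Lemma 1 completes the proof. ∎

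## Appendix C: Proofs of Theorem 4 and Corollary 1

Let $f_\theta(x)=\theta(1-e^{-x/\theta})$ and $f_\infty(x)=x$. For $\theta\in(0,\infty]$, set
$$K(\theta)=\bar\alpha A(\theta)+\mathbb E[Ff_\theta(\alpha/F)].$$

**Proposition 1.** Let $\theta_n\to\theta\in(0,\infty]$ with $\log\theta_n=O(n^{1/2-c_0})$. Let $t=\theta_n/\sqrt n$, and suppose that $u:=\log(tM)=nC+\sqrt{nV}z_T+o(\sqrt n)$. Then $B(t)$ and $\min_{\mathcal C}J_{\mathcal C}(t)$ both equal
$$\mathbb P[\imath\le u]+\frac{K(\theta)+o(1)}{\sqrt n}.$$

Since $\min_{\mathcal C}J_{\mathcal C}\le J\le B$, it suffices to bound $B$ from above and $J_{\mathcal C}$ from below. We prove the first bound here and the second in Appendix D.

### 1) Local estimates

Condition on the magnitudes $a_i=|\ell_i|$. The signs $x_i\operatorname{sgn}\ell_i$ are then independent with means $\tanh a_i$. Hence $\imath$ has conditional mean and variance
$$\mu=\sum_i(a_i\tanh a_i-\log\cosh a_i),\qquad\nu=\sum_ia_i^2\operatorname{sech}^2a_i.$$
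The terms of both sums are bounded, and so are the conditional third absolute central moments of the terms of $\imath$. By the central limit theorem, $\zeta_n=(u-\mu)/\sqrt\nu$ converges in law to $\zeta$. Put $\alpha_n=\varphi(\zeta_n)/\sqrt{V_1}$ and $F_n=\Phi(\zeta_n)$.

Outside the exponentially unlikely event $\nu<nV_1/2$, the Berry–Esseen theorem gives
$$\sup_w\Big|\mathbb P[\imath\le w\mid\mathbf a]-\Phi\Big(\frac{w-\mu}{\sqrt\nu}\Big)\Big|=O(n^{-1/2}).\tag{11}$$
In particular, every unit interval has conditional probability $O(n^{-1/2})$.

Moreover, for each bounded interval $I$, almost surely,
$$\sqrt n\,\mathbb P[\imath-u\in I\mid\mathbf a]-|I|\,\alpha_n\to0.\tag{12}$$
This follows from the usual proof of the nonlattice local limit theorem [15]. The conditional characteristic function has modulus at most $\exp(-\frac12\sum_i\operatorname{sech}^2a_i\sin^2\omega a_i)$. Apply the uniform law of large numbers to $\operatorname{sech}^2a\,\sin^2(\omega a)/\omega^2$. On any compact set of $\omega$, the modulus is then eventually at most $e^{-c'n\omega^2}$ for some $c'>0$. Fourier inversion and dominated convergence prove the analogue of (12) for integrable band-limited test functions. The indicator of $I$ lies between two such functions with arbitrarily close integrals, which gives (12).

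Averaging over $\mathbf a$ yields $\sqrt n\,\mathbb P[\imath-u\in I]\to|I|\bar\alpha$.

### 2) Upper bound on $B(t)$

Let $r=e^{\imath-u}=L/(tM)$, and let $\imath'$ be a conditionally independent copy of $\imath$ given $\mathbf a$. By a change of measure, $p=\mathbb E[e^{-\imath'}\mathbb 1(\imath'\ge\imath)\mid\imath,\mathbf a]$. The quantity $1-v$ lies between $p$ and the same expression with a strict inequality.

By (11) and (12), uniformly for $r$ in compact subsets of $(0,\infty)$,
$$Np=\frac{\alpha_n}{\theta r}+o(1),\qquad N(1-v)=\frac{\alpha_n}{\theta r}+o(1),\qquad G_{\mathbf y}(v)=F_n+o(1).\tag{13}$$
By (11), we also have $N(1-v)=O(1/r)$ for all $r$.

Fix $b>1$, and keep only $w\in\{0,v\}$ in (3). For $r>b$, the maximum is at least $1-O(1/r)$, and $\mathbb E[r^{-1}\mathbb 1(r>b)]=O(1/(b\sqrt n))$. For $1/b\le r\le b$, use (12) and (13). This gives
$$\sqrt n\big(\mathbb P[\imath\le u]-B(t)\big)\ge-\bar\alpha\log b+\mathbb E\int_{1/b}^be^{-\alpha/(\theta r)}\Big(1-\frac Fr\Big)^+\frac{\alpha\,dr}r-O(1/b)-o(1).$$
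Over $[F,b]$, the integral equals
$$\alpha\Big[\log\frac bF-\operatorname{Ein}\frac\alpha{\theta F}+\operatorname{Ein}\frac\alpha{\theta b}\Big]-F\big[f_\theta(\alpha/F)-f_\theta(\alpha/b)\big].$$
Letting $n\to\infty$ and then $b\to\infty$, the lower bound tends to $-K(\theta)$, as required.

### 3) Proof of Theorem 4

Take any admissible sequence $\epsilon_U$, and let $U(\theta_n)=\epsilon_U$. By passing to subsequences, we may assume $\theta_n\to\theta\in(0,\infty]$. Since $\theta_n\epsilon_U=\mathbb E[Ff_{\theta_n}(\alpha/F)]\le\bar\alpha$, the growth condition of Proposition 1 holds.

Let $u_n$ be the $\epsilon_T$-quantile of $\imath$. The Edgeworth expansion for nonlattice sums [14, Sec. XVI.4] gives
$$u_n=nC+\sqrt{nV}z_T+\frac{\kappa_3(z_T^2-1)}{6V}+o(1).$$
Fix $d\in\mathbb R$, let $t=\theta_n/\sqrt n$, and choose $M$ with $\log(tM)=u_n-A(\theta)+d+o(1)$. For every $\rho>0$, Proposition 1 and (12) give
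$$\sqrt n\big(B(\rho t)-\epsilon_T-\rho t\epsilon_U\big)\to\bar\alpha d+\Psi(\rho),\tag{14}$$
where
$$\Psi(\rho)=\bar\alpha\log\rho-\bar\alpha A(\theta)+K(\rho\theta)-\rho\,\mathbb E[Ff_\theta(\alpha/F)].$$
The same limit holds with $\min_{\mathcal C}J_{\mathcal C}$ in place of $B$.

We have $\Psi(1)=0$. Differentiation gives $\Psi'(\rho)=\theta U(\rho\theta)-\theta U(\theta)$ if $\theta<\infty$, and $\Psi'(\rho)=\bar\alpha(1/\rho-1)$ if $\theta=\infty$. Thus $\Psi$ has a strict maximum at $\rho=1$.

Suppose $d<0$. The left side of (14) is concave in $\rho$, so it converges uniformly on $[1/2,2]$. For large $n$, it is negative on this interval and smaller at both endpoints than at $1$. By concavity, it is negative for all $\rho\ge0$, so (4) holds. Dividing both targets by $(1+1/n)^2$ does not change (14). Hence Theorem 3 with $\delta=1/n$ provides a single codebook.

Suppose $d>0$. For large $n$, every codebook has $J_{\mathcal C}(t)>\epsilon_T+t\epsilon_U$, so no mixture of codes meets the targets. Larger $M$ are also excluded, because $\min_{\mathcal C}J_{\mathcal C}(t)$ is nondecreasing in $M$. Indeed, a uniformly random subcode, with the removed messages erased, has the same average TEP and no larger average UEP.

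Since $|d|$ is arbitrarily small and $A(\theta_n)\to A(\theta)$, (8) follows. ∎

### 4) Proof of Corollary 1

Suppose that, along a subsequence, (5) or (6) meets the targets with $\log M=\log M^\star-o(1)$. Let $e_T\le\epsilon_T$ and $e_U\le\epsilon_U$ be the true ensemble averages of the scheme. The converse part of (14), with $d=0$ and $\rho=1$, forces
$$e_T=\epsilon_T-o(n^{-1/2}),\qquad e_U\to\epsilon_U.\tag{15}$$

In (6), the threshold test has the form $r\ge r_0(\mathbf a)$. The union bound and (11) give $e_U\le\mathbb E[\min\{1,O(1/r_0)\}]+o(1)$. Hence, for some constant $r_1>0$, $\mathbb P[r_0\le r_1]$ stays bounded away from zero. The TEP bound in (6) exceeds $e_T$ by at least
$$\mathbb E\big[\mathbb 1(r\ge r_0)\big((1-p)^N-(1-Np)^+\big)\big].$$
The integrand is nonnegative. By (12) and (13), the event $r_0\le r_1\le r\le2r_1$ contributes at least a positive constant times $n^{-1/2}$. This contradicts (15).

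In (5), $e_T$ is the ML error probability of the ensemble with $2^\Delta M$ codewords. Some codebook of this size therefore has $J_{\mathcal C}(t)\le(1+t)\epsilon_T$. By (14) and monotonicity, $\Delta$ is bounded. The same estimate, with $r_0=0$ and $2^\Delta M$ codewords, again contradicts (15). ∎

## Appendix D: Proof of the Converse in Proposition 1

### 1) A Gaussian comparison

The following lemma uses the interpolation of Plackett [16] and Slepian [17]. For equal thresholds, a sharp comparison under a covariance condition is given in [18]. We need unequal thresholds and arbitrary covariances.

**Lemma 2.** Let $X_m$ be finitely many jointly Gaussian standard normal variables. Let $z_m\ge z_0\ge2$ and $\Pi=\sum_mQ(z_m)$. Then
$$\mathbb P[\exists m:X_m>z_m]\le1-e^{-\Pi}+\min\{e^{-\Pi},\ 2\Pi^2/z_0+\Pi e^{-z_0/4}\}.$$
The last term tends to zero as $z_0\to\infty$, uniformly in $\Pi$.

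*Proof:* The bound with $e^{-\Pi}$ is trivial. Let $s=1/z_0$ and $\hat X_m=\sqrt{1-s}\,X_m+\sqrt s\,W_m$, with independent standard normal $W_m$.

By Plackett's identity, the derivative of $\mathbb P[X_m\le z_m\ \forall m]$ in the correlation $\rho_{jk}$ lies between zero and the bivariate density $\varphi_2(z_j,z_k;\rho_{jk})$. For $0\le\rho<1$ and $z_j,z_k\ge1$,
$$\varphi_2(z_j,z_k;-\rho)\le\varphi(z_j)\varphi(z_k)e^{-\rho z_jz_k},\qquad\int_{(1-s)\rho}^{\rho}e^{-xz_jz_k}dx\le\frac{-\log(1-s)}{e\,z_jz_k}\le\frac s{z_jz_k}.$$
In passing from $\hat X$ to $X$, only negative correlations can lower the probability. Using $\varphi(z)/z\le2Q(z)$ for $z\ge1$, we get
$$\mathbb P[X_m\le z_m\ \forall m]\ge\mathbb P[\hat X_m\le z_m\ \forall m]-2s\Pi^2.$$
Let $\pi_m=\mathbb P[\hat X_m>z_m\mid X_m]$. The probability on the right equals $\mathbb E\prod_m(1-\pi_m)$. This is at least $\mathbb E[e^{-\sum\pi_m}-\sum\pi_m^2]\ge e^{-\Pi}-\sum_m\mathbb E[\pi_m^2]$.

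Finally, $\mathbb E[\pi_m^2]$ is the probability that two standard normal variables of correlation $1-s$ both exceed $z_m$. Considering their sum bounds it by $Q(z_m\sqrt{2/(2-s)})\le Q(z_m)e^{-z_0/4}$. ∎

### 2) Reduction to two inequalities

Fix $0<c<\min\{c_0,1/12\}$, and put $h=n^{-c}$ and $H=h\sqrt n$. Then $\log\theta_n$ and $n^{1/3}$ are $o(H)$. Fix a codebook. All estimates below are uniform in this choice.

Let $\mathbb Q$ be the output law under an input uniform on $\{\pm1\}^n$. Write $L_m=L(\mathbf x_m,\cdot)$, $\imath_m=\log L_m$, and $r_m=L_m/(tM)$. Let $I_k=(u-(k+1)H,\ u-kH]$ for $k\ge1$, and define
$$S=\frac1M\sum_mL_m\mathbb 1(\imath_m\le u-H),\qquad\Lambda=\frac1{hM}\sum_mL_m\mathbb 1(\imath_m\in I_1).$$
Note that $S\ge h\Lambda$. Fix $b\ge3+3/(\theta\sqrt{V_1})$, and let
$$\psi(\Lambda,S)=\int_0^b\mathbb 1(r>S)f_\theta(\Lambda/r)\,dr.$$
This function is concave and nondecreasing in $\Lambda$. It is convex and nonincreasing in $S$, with $|\partial\psi/\partial S|\le\Lambda/S$.

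We shall prove that, for every $\delta\in(0,1/4)$,
$$\sqrt n\,(1-J_{\mathcal C}(t))\le\sqrt n\,\mathbb E[(1-be^{u-\imath})^+]+(1+O(\delta))\,\mathbb E_{\mathbb Q}[\psi(\Lambda,S)]+o(1),\tag{16}$$
$$\mathbb E_{\mathbb Q}[\psi(\Lambda,S)]\le\mathbb E[\psi(\alpha,F)]+o(1).\tag{17}$$
These suffice. By (11) and (12), the first term on the right of (16) is $\sqrt n\,\mathbb P[\imath>u]-\bar\alpha(1+\log b)+o(1)$. Integration by parts gives
$$\psi(\alpha,F)=bf_\theta(\alpha/b)-Ff_\theta(\alpha/F)+\alpha\Big[\log\frac bF-\operatorname{Ein}\frac\alpha{\theta F}+\operatorname{Ein}\frac\alpha{\theta b}\Big].$$
Hence $\bar\alpha(1+\log b)-\mathbb E[\psi(\alpha,F)]\to K(\theta)$ as $b\to\infty$. The converse follows by letting $n\to\infty$, $\delta\to0$, and $b\to\infty$, in that order.

### 3) Proof of (16)

*An auxiliary observation.* Let $\chi=\mathbb E[\operatorname{sech}^2\ell_1]$. Choose $\eta$ such that $\sigma^2:=n\chi\eta$ satisfies
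$$(1+\delta)H\le\sigma^2/2\le(2-\delta)H.\tag{18}$$
Extend $\mathbb Q$ by setting $\boldsymbol\ell^+=\boldsymbol\ell+\eta\bar{\mathbf x}+\sqrt\eta\,\mathbf g'$. Here $\bar{\mathbf x}$ is the uniform input that generated $\boldsymbol\ell$, and $\mathbf g'$ is independent and standard normal.

Then $\boldsymbol\ell^+$ is the scaled output at signal-to-noise ratio $\gamma+\eta$. Posterior means form a martingale, so $\mathbb E_{\mathbb Q}[L_m(\boldsymbol\ell^+)\mid\boldsymbol\ell]=L_m(\boldsymbol\ell)$. Gaussian conditioning gives
$$\boldsymbol\ell-\boldsymbol\ell^+=-\frac\eta{\gamma+\eta}\boldsymbol\ell^++\sqrt{\frac{\gamma\eta}{\gamma+\eta}}\,\mathbf g,\tag{19}$$
where $\mathbf g$ is standard normal and independent of $\boldsymbol\ell^+$.

Let $*$ be the ML index at $\boldsymbol\ell$. By (1),
$$\sqrt n\,(1-J_{\mathcal C}(t))=\theta_n\mathbb E_{\mathbb Q}\Big[\Big(r_*(\boldsymbol\ell)-\frac1M\sum_{m\ne*}L_m(\boldsymbol\ell)\Big)^+\Big].$$
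By Jensen's inequality, evaluating the sum at $\boldsymbol\ell^+$ can only increase this expression. The new sum is at least $S(\boldsymbol\ell^+)-te^{-H}$, because each term of $S$ is at most $te^{-H}$. We obtain the upper bound
$$\theta_n\sum_m\mathbb E_{\mathbb Q}[(r_m(\boldsymbol\ell)-b)^+]+\theta_n\mathbb E_{\mathbb Q}[(r_*(\boldsymbol\ell)\wedge b-S(\boldsymbol\ell^+))^+]+o(1).\tag{20}$$
By a change of measure and channel symmetry, the first term equals the first term on the right of (16).

*Regular codewords.* With $\tau_i=\tanh\ell_i^+$, write
$$\imath_m(\boldsymbol\ell)-\imath_m(\boldsymbol\ell^+)=\langle\mathbf x_m-\boldsymbol\tau,\boldsymbol\ell-\boldsymbol\ell^+\rangle-\Xi,\tag{21}$$
where $\Xi=\sum_i[\log\cosh\ell_i-\log\cosh\ell_i^+-\tau_i(\ell_i-\ell_i^+)]$. Call $m$ *regular* if the following hold.

1. Each of $\langle\mathbf x_m-\boldsymbol\tau,\boldsymbol\tau\rangle$, $\langle\mathbf x_m-\boldsymbol\tau,\boldsymbol\ell^+\rangle$, $\sum_i\operatorname{sech}^2\ell_i^+-n\chi$, and $\|\boldsymbol\ell^+\|^2-n(\gamma+\gamma^2)$ has modulus at most $n^{(1+c)/2}$.
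2. $|\Xi-\sigma^2/2|\le n^{-c/2}$.
3. $|\imath_m(\boldsymbol\ell)-\imath_m(\boldsymbol\ell^+)-\sigma^2/2|\le n^{1/3}$.

Let $\mathbb P_m$ have density $L_m(\boldsymbol\ell)$ with respect to $\mathbb Q$. Under $\mathbb P_m$, all these quantities are sums of independent terms. Given $\ell_i$, the increment $\ell_i^+-\ell_i$ has mean $\eta\tanh\ell_i$, second moment $\eta+\eta^2$, and third and fourth moments $O(\eta^2)$. By symmetry, $\mathbb E_{\mathbb P_m}[(x_{m,i}-\tanh\ell_i)g(\ell_i)]=0$ for odd $g$.

Taylor expansion at $\ell_i$ therefore shows that the quantities in conditions 1, 2, and 3 have means $O(H)$, $O(h^2)$, and $O(h^2)$, respectively. Their individual terms have $L^j$ norms $O(1)$, $O(\eta)$, and $O(\sqrt\eta)$ for every fixed $j$. By the Marcinkiewicz–Zygmund inequality, the centered sums have $L^j$ norms $O(\sqrt n)$, $O(h)$, and $O(\sqrt H)$. Markov's inequality with large $j$ gives $\mathbb P_m[m\text{ irregular}]=O(n^{-2})$.

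For any events $E_m$, we have $\theta_n\sum_m\mathbb E_{\mathbb Q}[r_m\mathbb 1(E_m)]=(\sqrt n/M)\sum_m\mathbb P_m[E_m]$. The following outcomes thus contribute $o(1)$ to the second term of (20):

- an irregular $*$ contributes $O(n^{-3/2})$;
- $r_*>n$ contributes at most $b/\sqrt n$;
- $r_*<1/(n\theta_n)$ contributes at most $1/n$.

On all remaining outcomes, $\imath_*(\boldsymbol\ell)=u+o(H)$. Condition 3 and (18) then give $\imath_*(\boldsymbol\ell^+)\in I_1$.

*Gaussian increments.* Let $X_m=\langle\mathbf x_m-\boldsymbol\tau,\mathbf g\rangle/\|\mathbf x_m-\boldsymbol\tau\|$. Under $\mathbb Q$, given $\boldsymbol\ell^+$, these variables are jointly Gaussian and standard. We have
$$\|\mathbf x_m-\boldsymbol\tau\|^2=\sum_i\operatorname{sech}^2\ell_i^+-2\langle\mathbf x_m-\boldsymbol\tau,\boldsymbol\tau\rangle,\qquad\eta n^{(1+c)/2}\to0.$$
For regular $m$, (19) therefore turns (21) into $\sigma_mX_m-\sigma^2/2+o(1)$, with $\sigma_m^2=\sigma^2+o(1)$. Condition 3 gives $X_m=O(\sigma)$, so replacing $\sigma_m$ by $\sigma$ costs $o(1)$. On the remaining outcomes, for large $n$,
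$$r_*(\boldsymbol\ell)\le\hat r:=\max_{m:\ \imath_m(\boldsymbol\ell^+)\in I_1}r_m(\boldsymbol\ell^+)\,e^{\sigma X_m-\sigma^2/2+\delta}.$$

For $r>0$, put $A_m=\log(r/r_m(\boldsymbol\ell^+))-\delta$ and
$$\Pi_{\sigma,r}(\boldsymbol\ell^+)=\sum_{m:\ \imath_m(\boldsymbol\ell^+)\in I_1}Q(A_m/\sigma+\sigma/2).$$
If $\theta=\infty$, the union bound gives $\theta_n\mathbb Q[\hat r>r\mid\boldsymbol\ell^+]\le f_\theta(\theta_n\Pi_{\sigma,r})$. If $\theta<\infty$, Lemma 2 gives the same bound up to a uniform $o(1)$ for $r\ge e^{\delta-H}$, since all thresholds are then at least $\sigma/2$. Smaller $r$ contribute $o(1)$ after integration.

The law of $\boldsymbol\ell^+$ has log-density, relative to the law of $\boldsymbol\ell$,
$$\frac{\eta\|\boldsymbol\ell^+\|^2}{2\gamma(\gamma+\eta)}-\frac{n\eta}2-\frac n2\log(1+\eta/\gamma).$$
This is $o(1)$ under condition 1. Hence the second term of (20) is at most
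$$(1+o(1))\,\mathbb E_{\mathbb Q}\int_0^b\mathbb 1(r>S(\boldsymbol\ell))\,f_\theta(\theta_n\Pi_{\sigma,r}(\boldsymbol\ell))\,dr+o(1),\tag{22}$$
uniformly in $\sigma$.

*Averaging over $\sigma$.* For every real $x$,
$$\int_0^\infty Q(x/\sigma+\sigma/2)\,d(\sigma^2)\le2e^{-x}.$$
Indeed, the integral is the expected time spent above $x$ by a Brownian motion with drift $-1/2$. This time equals $2e^{-x}$ for $x\ge0$ and $2-2x$ for $x<0$.

Average (22) over $\sigma^2$ uniform in the range (18). Since $\theta_nr_m/H=L_m/(hM)$, the average of $\theta_n\Pi_{\sigma,r}$ is at most $e^\delta\Lambda/((1-2\delta)r)$. Concavity of $f_\theta$ now gives (16).

### 4) Proof of (17)

Condition on $\mathbf a$. Under $\mathbb Q$, the signs of $\boldsymbol\ell$ are uniform. Let $D=\log\log n$, and call $\mathbf a$ *typical* if $|\zeta_n|\le D$ and $|\nu-nV_1|\le n^{3/4}$. By Hoeffding's inequality, $\mathbf a$ is atypical with probability $o(1/\log n)$.

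Since $S\ge h\Lambda$,
$$\psi(\Lambda,S)\le\Lambda\Big(\log\frac b{h\Lambda}\Big)^+\le\min\{b/h,\ 1+\Lambda\log(b/h)\}.$$
By (11), $\mathbb E_{\mathbb Q}[\Lambda\mid\mathbf a]=O(1)$ outside an exponentially unlikely event. So atypical $\mathbf a$ contribute $o(1)$. From now on, $\mathbf a$ is typical, and expectations and norms are over the uniform signs.

*Relating $S$ to $\Lambda$.* For each $k\ge1$ with $d_k:=(k-1)H/\sqrt\nu\le2D$, let $\beta_k=1-d_k/\sqrt\nu$. Let $T_k$ be the Markov operator that flips the signs independently, with correlation $\tanh(\beta_ka_i)/\tanh a_i$ in coordinate $i$. Then
$$T_kL_m=\prod_i(1+x_{m,i}\tanh\beta_k\ell_i).$$
Expanding $\sum_i\log\cosh\beta a_i$ at $\beta=1$ gives
$$\log\frac{L_m}{T_kL_m}=d_k\frac{\imath_m-\mu}{\sqrt\nu}+\frac{d_k^2}2+O(D^3/\sqrt n).$$
On $\{\imath_m\in I_k\}$, we have $(\imath_m-\mu)/\sqrt\nu=\zeta_n-d_k+O(h)$. Hence $L_m\ge w_kT_kL_m$ on this set, for constants $w_k$ that do not depend on $m$ and satisfy
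$$w_k=(1+o(1))\,\varphi(\zeta_n-d_k)/\varphi(\zeta_n).$$
Set $\kappa=h\sum_kw_k$. By (11) and a Riemann sum, uniformly over typical $\mathbf a$,
$$\mathbb E[\Lambda]=(1+o(1))\alpha_n,\qquad\kappa\,\mathbb E[\Lambda]=(1+o(1))F_n.\tag{23}$$
Here we used $\varphi(D)=n^{-o(1)}$ and $\Phi(\zeta_n-2D)=o(\Phi(\zeta_n))$. In particular, $\kappa\le n^{o(1)}$.

Draw the signs with density $L_m$ and apply $T_k$. The resulting decrease of $\imath_m$ is a sum of independent terms. It has mean $(k-1)H+O(D^2)$ and variance $O(n(1-\beta_k))=O(D\sqrt n)$. By Chebyshev's inequality, it is within $n^{1/3}$ of $(k-1)H$ except with probability $O(Dn^{-1/6})$. By (11), the initial value is within $n^{1/3}$ of an endpoint of $I_1$ with probability $O(n^{-1/6})$.

Outside these two events, the initial value is in $I_1$ if and only if the final value is in $I_k$. Thus
$$\big\|T_k\big(L_m\mathbb 1(\imath_m\in I_1)\big)-(T_kL_m)\mathbb 1(\imath_m\in I_k)\big\|_1=O(Dn^{-1/6}).$$
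Let $\hat S=h\sum_kw_kT_k\Lambda$. Summing over $k$ and averaging over $m$ gives $\mathbb E[(\hat S-S)^+]\le n^{-1/6+o(1)}/h$. On $[h\Lambda,\infty)$, the function $\psi(\Lambda,\cdot)$ is $1/h$-Lipschitz. Since $c<1/12$,
$$\mathbb E[\psi(\Lambda,S)]\le\mathbb E[\psi(\Lambda,\hat S)]+n^{2c-1/6+o(1)}\le\max_k\mathbb E[\psi(\Lambda,\kappa T_k\Lambda)]+o(1).\tag{24}$$
The last step uses convexity in the second argument.

*Two applications of Jensen's inequality.* Taking square roots of the correlations gives $T_k=P_k^2$, where $P_k$ is a symmetric Markov operator. Let $\mathbf s$ be uniform, let $\mathbf s'$ be obtained from it through $P_k$, and put $\Gamma=P_k\Lambda$. Then
$$T_k\Lambda(\mathbf s)=\mathbb E[\Gamma(\mathbf s')\mid\mathbf s],\qquad\Gamma(\mathbf s')=\mathbb E[\Lambda(\mathbf s)\mid\mathbf s'].$$
Convexity in the second argument, followed by concavity in the first, gives
$$\mathbb E[\psi(\Lambda,\kappa T_k\Lambda)]\le\mathbb E[\psi(\Lambda(\mathbf s),\kappa\Gamma(\mathbf s'))]\le\mathbb E[\psi(\Gamma,\kappa\Gamma)].\tag{25}$$

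*A constant $\Gamma$ is best.* We have $\psi(\Gamma,\kappa\Gamma)=\Gamma g(b/\Gamma)$, where
$$g(x)=\int_0^x\mathbb 1(r>\kappa)f_\theta(1/r)\,dr.$$
The function $g$ vanishes on $[0,\kappa]$ and is concave on $[\kappa,\infty)$. Let $x_0=b/\mathbb E[\Lambda]$. By (23) and the choice of $b$, $x_0\ge e(\kappa+1/\theta)$ for large $n$.

Since $1/(r+1/\theta)\le f_\theta(1/r)\le1/r$, it follows that $g(x_0)\ge1\ge x_0g'(x_0)$. The tangent at $x_0$ thus has a nonnegative intercept, and it lies above $g$ on all of $[0,\infty)$. Therefore
$$\psi(\Gamma,\kappa\Gamma)\le\Gamma\,\big(g(x_0)-x_0g'(x_0)\big)+b\,g'(x_0),$$
with equality at $\Gamma=\mathbb E[\Lambda]$. Since $\mathbb E[\Gamma]=\mathbb E[\Lambda]$, (24) and (25) yield
$$\mathbb E[\psi(\Lambda,S)]\le\psi(\mathbb E[\Lambda],\kappa\,\mathbb E[\Lambda])+o(1).$$

Finally, $\psi(\alpha_n,F_n)\le\alpha_n\log(b/F_n)$ is a bounded continuous function of $\zeta_n$. By (23), concavity in $\Lambda$, and $|\partial\psi/\partial S|\le\Lambda/S$, the last bound equals $\psi(\alpha_n,F_n)+o(1)$. Averaging over $\mathbf a$ proves (17). ∎

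## References

[1] A. Sauter, A. O. Kislal, G. Durisi, G. Liva, B. Matuz, and E. G. Ström, "Undetected error probability in the short blocklength regime: Approaching finite-blocklength bounds with polar codes," arXiv:2503.02782, 2025.

[2] G. D. Forney, Jr., "Exponential error bounds for erasure, list, and decision feedback schemes," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[3] C. K. Chow, "On optimum recognition error and reject tradeoff," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[4] A. Somekh-Baruch and N. Merhav, "Exact random coding exponents for erasure decoding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] N. Weinberger and N. Merhav, "Simplified erasure/list decoding," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[6] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[7] E. Haim, Y. Kochman, and U. Erez, "On random-coding union bounds with and without erasures," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

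[8] N. Elkayam and M. Feder, "One-shot information theory via the pairwise error probability: Lossy, joint source–channel, erasure, and multiuser coding," arXiv:2608.15169, 2026.

[9] V. Y. F. Tan and P. Moulin, "Fixed error asymptotics for erasure and list decoding," arXiv:1402.4881, 2014.

[10] M. Hayashi and V. Y. F. Tan, "Asymmetric evaluations of erasure and undetected error probabilities," arXiv:1407.0142, 2014.

[11] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," arXiv:1311.0181, 2013.

[12] N. Shulman, *Communication over an Unknown Channel via Common Broadcasting*, Ph.D. thesis, Tel Aviv Univ., 2003. (Lemma A.2 there shows that the truncated union bound is tight within a constant; (7) is an analogue with erasures.)

[13] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

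[15] C. Stone, "A local limit theorem for nonlattice multi-dimensional distribution functions," *Ann. Math. Statist.*, vol. 36, 1965.

[16] R. L. Plackett, "A reduction formula for normal multivariate integrals," *Biometrika*, vol. 41, 1954.

[17] D. Slepian, "The one-sided barrier problem for Gaussian noise," *Bell Syst. Tech. J.*, vol. 41, 1962.

[18] A. Mulgund, "Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture," arXiv:2607.14087, 2026.
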